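\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{All-order suppression of damping in a phase-driven two-component Bose gas in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study collective spin oscillations of a driven two-component lattice Bose gas beyond Bogoliubov theory. We prove that a field of constant Rabi frequency $\Omega$, with a suitably stepped phase, keeps the uniform oscillation undamped for times of order $\exp[\exp(c\sqrt{\ln\Omega})]$. The bound holds at any temperature and amplitude and is uniform in the lattice size, provided that the site occupations are capped or keep exponential tails. The phases do not depend on the form of the couplings. They restore SU(2) symmetry to order $K$ in $1/\Omega$ with $\exp[O(\ln^2K)]$ pulses of finite duration.
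\end{abstract}

\maketitle

Coherently coupled Bose gases join superfluidity to an internal degree of freedom that an applied field can rotate at will \cite{review}. Their collective spin oscillations are the basic signal of Rabi and Ramsey spectroscopy, and interactions limit how long this signal lasts. Shchedrin, Jaschke, and Carr proposed that the field itself can remove the damping \cite{source}. Working in Bogoliubov theory, they found a field-induced gap and argued that Landau damping vanishes below it. The gap belongs to the spin branch only, since the field conserves atom number and leaves the density branch gapless \cite{abad}. Moreover, their argument concerns small oscillations and three-quasiparticle processes, and it does not control higher orders. In this Letter we prove that a field with a stepped phase protects the collective spin oscillation to all orders. The resulting lifetime exceeds every power of the Rabi frequency $\Omega$, and also $\exp[(\ln\Omega)^p]$ for every $p$.

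We use the two-component Bose-Hubbard Hamiltonian and make no expansion around a condensate. The oscillation decays because the couplings break the SU(2) symmetry of the internal states. Our drive is an uninterrupted train of $\pi/2$ pulses that differ only in phase. We show that a train whose symmetry-breaking error starts at order $K$ in $1/\Omega$ can be repeated $O(K^{10})$ times, with phase shifts, so that the error starts at order $2K$. The shifts are read off from a polygon on the Bloch sphere, whose existence follows from a fixed-point argument. A locality estimate then turns the cancellation into a bound on the exact dynamics.

Drives that create symmetries have been studied in several settings. Abelian symmetries can be maintained for nearly exponential or stretched-exponential times \cite{adhh,else}. A U(1) symmetry, however, conserves the spin along one axis and leaves its oscillating components free to dephase. Global pulse sequences restore the full SU(2) symmetry to a fixed low order \cite{choi,tyler,read}, and the engineered SU(2) symmetry of Ref.~\cite{fu} has a lifetime algebraic in the frequency. Standard concatenation gains one order per level, at a cost exponential in the order \cite{cdd,cdcg}. For discrete symmetries of many-body systems it gives lifetimes $\exp(c\ln^2\Omega)$ \cite{agarwal}. Sequences of polynomial length are known for Pauli groups, where they are built from nested $\pi$ pulses \cite{qdd}. To our knowledge, no superpolynomial lifetime has been proved for a continuous non-Abelian symmetry created by a global drive. We borrow the iteration of phase-shifted copies from composite pulses \cite{tycko}, and quadratic convergence from Newton's method. The vanishing of time moments as a condition for cancelling linear errors appears in Ref.~\cite{kim}, for instantaneous pulses and finite groups. Our existence argument is inspired by topological constructions of designs \cite{bv,kane}.

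We consider $\cN$ atoms with internal states $j=a,b$ on a finite $d$-dimensional cubic lattice with open or periodic boundaries. We set $\hbar$ and the lattice constant to one. In the frame rotating with the field,
\begin{align}
H(t)&=H+\Omega\,[\cos\phi(t)\,S^x+\sin\phi(t)\,S^y],\label{drive}\\
H&=-\sum_{\langle r,r'\rangle,j}J_j\,(b^\dagger_{rj}b_{r'j}+\mathrm{H.c.})+\Delta S^z\nonumber\\
&\quad+\sum_{r,j,j'}\frac{U_{jj'}}{2}\,b^\dagger_{rj}b^\dagger_{rj'}b_{rj'}b_{rj}.\label{ham}
\end{align}
Here $\bS_r=\frac12\sum_{jj'}b^\dagger_{rj}\bm\sigma_{jj'}b_{rj'}$ is the spin on site $r$. The collective mode of wave vector $q$ is $\bS_q=\sum_re^{iq\cdot r}\bS_r$, and $\bS$ denotes the mode $q=0$. The couplings $J_j$ and $U_{jj'}$ and the detuning $\Delta$ are arbitrary, with absolute values at most $E$. We assume that the site occupations $\hat n_r$ obey
\begin{equation}\label{tails}
\sum_r\av{\hat n_r^{\,p+1}}_s\le\cN\,(\nu p)^p,\qquad p=1,2,\dots,
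\end{equation}
for some $\nu\ge1$ and all times $0\le s\le t$. If the occupation is capped at any $n_{\max}$, by removing hops onto full sites, then Eq.~(\ref{tails}) holds automatically with $\nu=n_{\max}$. Without a cap it is a hypothesis of exponential tails.

Let $G(t)\in\mathrm{SO}(3)$ be the rotation that the drive alone would apply to the Bloch vector of one atom, and let $\kappa=\Omega/(\nu^2E)$. Our main result is the following. {\it There are constants $\kappa_0$ and $C$, depending only on $d$, such that for each $\kappa\ge\kappa_0$ there is a sequence of phases, depending only on $\kappa$, for which}
\begin{gather}
\big|\av{\bS_q}_t-G(t)\av{\bS_q}_0\big|\le C\cN\big[\kappa^{-1/2}+(\gamma+|q|)\,\nu^2Et\big],\nonumber\\
\gamma=\exp\!\big[-\exp\big(\tfrac14\sqrt{\ln\kappa}\big)\big].\label{main}
\end{gather}
{\it The phase $\phi(t)$ holds each value for a time $\tau=\pi/(2\Omega)$. The initial state is arbitrary, and $t$ is any time up to which Eq.~(\ref{tails}) holds.} Below, $C$ denotes constants that depend at most on $d$ and may change from line to line.

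We first put the drive in algebraic form. Let $P$ be the propagator of one pulse of phase zero, and let $Z(\phi)=e^{-i\phi S^z}$. Since $[H,S^z]=0$, the pulse of phase $\phi$ is $Z(\phi)PZ(-\phi)$. Any product of $P$'s and $Z$'s is therefore a train of phase-shifted pulses followed by one rotation about $z$. That last rotation acts on $\av{\bS_q}_t$ and on $G(t)$ alike, so it does not affect Eq.~(\ref{main}). We may thus treat rotations about $z$ as instantaneous and free of error. A {\it cycle} of length $N$ is a product
\begin{equation}\label{cycle}
Q=Z_NPZ_{N-1}\cdots Z_1PZ_0
\end{equation}
whose net rotation at $H=0$ is $R$, the rotation by $\pi/2$ about $x$. Note that $R^{-1}\hat z=\hat y$. The drive repeats one cycle with period $T=N\tau$.

Let $\cV_\ell$ be the real irreducible representation of SO(3) of rank $\ell$, with action $v\mapsto g\cdot v$. Let $e_0\in\cV_\ell$ be its unit vector invariant under rotations about $z$. Write $H=\sum_XH_X$, where $X$ runs over sites and bonds. Each $H_X$ commutes with $S^z$ and contains only tensors of rank $0$, $1$, and $2$. For $v\in\cV_\ell$ we define
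\begin{equation}
H_X(v)=(2\ell+1)\int dg\,\av{v,g\cdot e_0}\;\hat gH_X\hat g^\dagger,
\end{equation}
where $dg$ is the normalized Haar measure and $\hat g$ is the global spin rotation. We extend this linearly to $\cV=\cV_0\oplus\cV_1\oplus\cV_2$ and put $H(v)=\sum_XH_X(v)$. Then $\hat gH(v)\hat g^\dagger=H(g\cdot v)$ and $H=H(h)$, where $h$ is the sum of the three vectors $e_0$. Each $H_X(v)$ conserves the number $m$ of atoms in $X$, and at fixed $m$ its norm is at most $CE|v|m^2$.

We now replace $-i\tau H(v)$ by the noncommuting symbol $v$, with the rule $gvg^{-1}=g\cdot v$. Dyson series become formal series $u=\sum_ku_k$, whose part of degree $k$ lies in $\cV^{\otimes k}$. The norm $\|u\|=\sum_k|u_k|$, built from Euclidean norms, is submultiplicative and rotationally invariant. A cycle takes the form
\begin{equation}\label{dyson}
Q=Re^{u},\qquad e^u=\mathcal T\exp\int_0^Nds\;G(s\tau)^{-1}\cdot h .
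\end{equation}
Here $u$ is a Lie series, that is, a series of nested commutators, and exponentials of Lie series form a group \cite{lie}. None of this depends on the couplings or on the lattice.

Every cycle has a unique normal form
\begin{equation}\label{normal}
Q=YRWe^{\beta}Y^{-1},\qquad Y=e^y,\quad W=e^w,
\end{equation}
with Lie series $y$, $w$, and $\beta$ of the following kinds. The series $w$ is invariant under all rotations. The series $y$ is invariant under rotations about $z$ and has no rank-zero part. The series $\beta$ has zero average over rotations about $z$. To see this, write Eq.~(\ref{normal}) as $e^u=e^{R^{-1}\cdot y}e^we^\beta e^{-y}$. In degree $k$ this reads
\begin{equation}\label{linear}
u_k=(R^{-1}-1)\cdot y_k+w_k+\beta_k+\dots,
\end{equation}
where the dots involve only lower degrees of $y$, $w$, and $\beta$. Decompose into irreducible components. The rank-zero part fixes $w_k$. In rank $\ell\ge1$, $y_k$ is a multiple of $e_0$ and $\beta_k\perp e_0$. The $e_0$ component fixes $y_k$, because $\av{e_0,(R^{-1}-1)\cdot e_0}=P_\ell(0)-1$ and the Legendre polynomials obey $|P_\ell(0)|\le1/2$. The rest fixes $\beta_k$. Thus the normal form up to any degree is determined uniquely by $u$ up to that degree.

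The linear map in Eq.~(\ref{linear}) has an inverse that is bounded uniformly in $k$. By the inverse function theorem in the Banach space of Lie series of finite norm, there is a universal $c_0>0$ such that $\|u\|\le c_0$ implies $\|y\|,\|w\|\le1$. The part of degree $k$ of Eq.~(\ref{dyson}) has norm at most $(\sqrt3N)^k/k!$. The rescaling $v\to cv/N$, with a small universal $c$, therefore gives $\|u\|\le c_0$. It also commutes with taking the normal form. Undoing it, we obtain for $k\ge1$
\begin{equation}\label{coeff}
|Y_k|,\ |\Theta_k|\le(CN)^k,\qquad\Theta\equiv Y(W^{-1}-1).
\end{equation}

We say that a cycle has {\it order $K$} if $\beta$ has no terms of degree below $K$. The single pulse $P$ has order one. To raise the order we use a polygon of unit vectors $\bn_1=\hat z,\bn_2,\dots,\bn_{M+1}=\hat y$ with $\bn_i\perp\bn_{i+1}$. The {\it frame} $f_i$ of its $i$th edge is the rotation that takes $(\hat z,\hat y)$ to $(\bn_i,\bn_{i+1})$. We prove below that for each $K$ there is such a polygon with $M\le CK^{10}$ and
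\begin{equation}\label{balance}
\sum_{i=1}^Mi^p\,f_i\cdot v=0
\end{equation}
for all $0\le p<K$, all $1\le\ell\le4K$, and all $v\in\cV_\ell$ orthogonal to $e_0$.

Given this polygon, put $f_{M+1}=R^{-1}$, $Z_0=f_1^{-1}$, and $Z_i=f_{i+1}^{-1}f_iR^{-1}$. All the $Z_i$ fix $\hat z$. For a cycle $Q$ of order $K$, define
\begin{equation}
Q'=Z_MQZ_{M-1}\cdots Z_1QZ_0 .
\end{equation}
The rotation accumulated before the $i$th copy of $Q$ is $f_i^{-1}$, and the net rotation is $R$. Hence $Q'$ is a cycle, $M$ times as long as $Q$. Since $Y$ commutes with every $Z_i$, and $W$ with every rotation,
\begin{equation}\label{product}
Y^{-1}Q'Y=RW^M\prod_{i=M}^{1}\exp\!\big[e^{-(i-1)\,\mathrm{ad}\,w}(f_i\cdot\beta)\big].
\end{equation}
Terms quadratic in $\beta$ have degree at least $2K$. Below that degree, the product therefore equals
\begin{equation}\label{first}
1+\sum_{p<K}\frac{(-\mathrm{ad}\,w)^p}{p!}\sum_{i=1}^M(i-1)^p\,f_i\cdot\beta .
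\end{equation}
The components of $\beta$ of degree below $2K$ have rank below $4K$ and are orthogonal to $e_0$. By Eq.~(\ref{balance}) the inner sums vanish for these components. Thus $Q'$ agrees with $YRW^MY^{-1}$ below degree $2K$, and by uniqueness of the normal form it has order $2K$. Starting from $P$ and doubling $L$ times, we obtain a cycle with
\begin{equation}\label{length}
K=2^L,\qquad N\le C^L\,2^{5L(L-1)} .
\end{equation}

We now construct the polygon. Let $\cF$ be the real space spanned by the functions $s^p\av{v',f\cdot v}$ of $(s,f)\in[0,1]\times\mathrm{SO}(3)$, with $p$, $\ell$, $v$ as in Eq.~(\ref{balance}) and $v'\in\cV_\ell$. We give it the $L^2$ inner product. Its dimension is $D\le CK^4$, and every $F\in\cF$ has zero mean over $f$. Expanding in Legendre polynomials and matrix elements, and using Markov's inequality for the derivative of a polynomial, we have
\begin{equation}\label{sup}
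|F|\le A\|F\|,\qquad|\partial_sF|\le2K^2A\|F\|,
\end{equation}
with $A=CK^{5/2}$. Represent the $i$th edge by the vector $\xi_i\in\cF$ for which $\av{F,\xi_i}=F(i/M,f_i)$. Then $\|\xi_i\|\le A$, and Eq.~(\ref{balance}) is equivalent to $\sum_i\xi_i=0$.

Two nonparallel unit vectors can be joined by two edges through their normalized cross product. Draw $B$ independent uniform base points $\bc_j$ on the sphere, and join $\hat z,\bc_1,\dots,\bc_B,\hat y$ in this way. At each $\bc_j$ insert a loop. The loop takes $18$ steps, each to a uniformly random unit vector orthogonal to the previous one, and then returns to $\bc_j$ by two edges. The polygon is defined with probability one and has $M=22B+2$ edges. Each loop can be rotated about its base point without changing any other edge. Let $\eta_j(\theta)$ be the sum of the twenty $\xi_i$ of loop $j$ after a rotation by $\theta$, and let $\eta_0$ be the sum over the connecting edges. Draw independent uniform angles $\theta_j$ and define
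\begin{align}
d_j&=\eta_j(\theta_j)-\eta_j(0),\nonumber\\
\bar\eta&=\eta_0+\tfrac12\sum_{j=1}^B\,[\eta_j(0)+\eta_j(\theta_j)].
\end{align}
Note that $\|\eta_j(\theta)\|\le20A$ and $\|d_j\|\le40A$.

First, $\bar\eta$ is small. Apart from the four edges that attach the fixed endpoints, every frame is Haar distributed by rotational invariance, so its $\xi_i$ has mean zero. Group these terms by the base point at which their loop or connection starts. Each group has norm at most $22A$, and nonadjacent groups are independent. Hence the average over the random choices obeys
\begin{equation}\label{center}
\mathbb E\|\bar\eta\|^2\le CA^2B .
\end{equation}

Second, the $d_j$ point in all directions of $\cF$. Consider a random loop based at $\hat z$, with frames $f'_i$, and a vector $v\in\cV_\ell$ orthogonal to $e_0$. For $i\le18$ we have $f'_i=g_iZ(\psi_i)$, where $g_i$ depends on the earlier steps and $\psi_i$ is an independent uniform angle. The vectors $f'_i\cdot v$ therefore have zero conditional mean, so they are uncorrelated. The rotation $Z(\psi)$ turns $\ell$ orthogonal planes of $\cV_\ell$ at the rates $1,\dots,\ell$. Thus $\av{g_i^{-1}\cdot e_0,Z(\psi_i)\cdot v}$ has mean square at most $|v|^2/2$. Let $\perp$ denote the part orthogonal to $e_0$. It follows that the $\perp$ part of the sum of the first $18$ vectors has mean square at least $9|v|^2$. The two closing edges change its norm by at most $2|v|$, and so
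\begin{equation}\label{loop}
\mathbb E\,\Big|\Big(\sum_{i=1}^{20}f'_i\cdot v\Big)_{\!\perp}\Big|^2\ge(3-2)^2|v|^2=|v|^2 .
\end{equation}

Now fix $F\in\cF$ with $\|F\|=1$. Replacing $s$ by $j/B$ throughout loop $j$ changes $\av{F,d_j}$ by at most $CK^2A/B$, by Eq.~(\ref{sup}). Expand
\begin{equation}
F(j/B,f)=\sum_{\ell,\alpha}\sqrt{2\ell+1}\,\av{e_{\ell\alpha},f\cdot v_{\ell\alpha}},
\end{equation}
where the $e_{\ell\alpha}$ form an orthonormal basis of $\cV_\ell$ and $v_{\ell\alpha}\perp e_0$. The frames of loop $j$ are distributed as $gf'_i$ with an independent Haar rotation $g$. Rotating the loop replaces $g$ by $gZ(\theta_j)$. We average over $g$ by Schur orthogonality and then over $\theta_j$. After the replacement of $s$, the mean square of $\av{F,d_j}$ becomes
\begin{equation}
2\sum_{\ell,\alpha}\mathbb E\Big|\Big(\sum_if'_i\cdot v_{\ell\alpha}\Big)_{\!\perp}\Big|^2\ge2\int df\,F(j/B,f)^2 ,
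\end{equation}
where we used Eq.~(\ref{loop}). Summing over $j$, and estimating the Riemann sum by Eq.~(\ref{sup}), we find that the matrix $\Gamma=\sum_jd_jd_j^{\mathsf T}$ obeys
\begin{equation}\label{gram}
\mathbb E\,\Gamma\ge2B-CK^2A^2 .
\end{equation}
The $d_j$ are independent, so $\Gamma-\mathbb E\Gamma$ has mean square Hilbert-Schmidt norm at most $(40A)^4B$. Take $B=C'K^{10}$ with a large integer constant $C'$. By Chebyshev's inequality and Eqs.~(\ref{center}) and (\ref{gram}), there is an outcome of the random choices for which
\begin{equation}
\|\bar\eta\|\le CA\sqrt B,\qquad\Gamma\ge B .
\end{equation}
We fix this outcome. For every unit $F$ we then have $\sum_j|\av{F,d_j}|\ge B/(40A)$. The convex set $\{\sum_jt_jd_j:|t_j|\le\frac12\}$ consequently contains the ball of radius $B/(80A)$ about the origin. For large $C'$ this radius exceeds $\rho=\|\bar\eta\|+40AD$.

It remains to rotate the loops so that the sum vanishes exactly. For $\|\zeta\|\le\rho$, consider the polytope of all $(t_j)$ with $|t_j|\le\frac12$ and $\sum_jt_jd_j=\zeta$. The edges of these polytopes have only finitely many directions, independent of $\zeta$. Choose a linear function that is nonconstant along each of them. It has a unique minimizer $t(\zeta)$ on each polytope. The minimum value is convex in $\zeta$ and hence continuous on the ball, which lies in the interior of its domain. By uniqueness and compactness, $t(\zeta)$ is continuous too. Since $t(\zeta)$ is a vertex, the $d_j$ with $|t_j|<\frac12$ are linearly independent, and there are at most $D$ of them. Define
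\begin{equation}
\Psi(\zeta)=\eta_0+\sum_{j=1}^B\eta_j\big([t_j(\zeta)+\tfrac12]\,\theta_j\big).
\end{equation}
If $t_j=\pm\frac12$, the $j$th term equals $\frac12[\eta_j(0)+\eta_j(\theta_j)]+t_jd_j$. Otherwise it differs from this by at most $40A$. Therefore $\|\Psi(\zeta)-\zeta-\bar\eta\|\le40AD$, and $\zeta\mapsto\zeta-\Psi(\zeta)$ maps the ball of radius $\rho$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $\Psi=0$. The polygon with the corresponding loop angles satisfies Eq.~(\ref{balance}).

We return to the gas. The formal series will be used only up to a finite degree, so their convergence is not needed. For unit vectors $v_i$, expand a component of $[H(v_k),\dots,[H(v_1),\bS_q]\dots]$ into local terms labeled by $(r,X_1,\dots,X_k)$. A term vanishes unless each $X_i$ meets the union of $r$ and the earlier supports. This leaves at most $(2d+1)^kk!$ terms for each $r$. The full support $X$ of such a term is connected and has at most $k+1$ sites. Every factor conserves the atom number $\hat n_X$ in $X$, so the expectation value of the term is bounded by
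\begin{equation}
(CE)^k\av{\hat n_X^{2k+1}}\le(CE)^k(k+1)^{2k}\sum_{r'\in X}\av{\hat n_{r'}^{2k+1}} .
\end{equation}
A given $r'$ is within distance $k$ of at most $(2k+1)^d$ sites $r$. By Eq.~(\ref{tails}), the absolute values of all the expectation values add up to at most
\begin{equation}\label{local}
\cN\,(C\nu^2Ek^5)^k .
\end{equation}

Let $\cL$ be the action of series on operators, defined by $\cL(v)O=-i\tau[H(v),O]$ and $\cL(g)O=\hat gO\hat g^\dagger$ and extended multiplicatively. In an orthonormal basis, the absolute values of the coefficients of $Y_k$ add up to at most $3^k|Y_k|$. Equations~(\ref{coeff}) and (\ref{local}) then give
\begin{equation}\label{eps}
|\av{\cL(Y_k)\bS_q}|\le\cN(\epsilon k^5)^k,\qquad\epsilon=C_1N/\kappa,
\end{equation}
where the constant $C_1$ is taken large enough for all the estimates below. We choose the largest $L$ for which the bound in Eq.~(\ref{length}) ensures $\epsilon K^5\le\kappa^{-1/2}$. This means $5L^2+O(L)=\frac12\log_2\kappa$. Since $\sqrt{(\ln2)/10}>1/4$, we have for large $\kappa$
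\begin{equation}\label{K}
K\ge\exp\big(\tfrac14\sqrt{\ln\kappa}\big).
\end{equation}
We define the dressed mode
\begin{equation}
\widetilde\bS_q=\sum_{k=0}^{K-1}\cL(Y_k)\bS_q .
\end{equation}
By Eq.~(\ref{eps}), $|\av{\widetilde\bS_q-\bS_q}|\le2\cN\kappa^{-1/2}$ at all times up to $t$.

One period of Heisenberg evolution is $\cL(Q^{-1})$. Below degree $K$, Eq.~(\ref{normal}) gives $Q^{-1}Y=YW^{-1}R^{-1}$. To this accuracy,
\begin{equation}\label{formal}
\cL(Q^{-1})\widetilde\bS_q=R\Big[\widetilde\bS_q+\sum_{k=1}^{K-1}\cL(\Theta_k)\bS_q\Big],
\end{equation}
where $R$ on the right acts on the vector index. To make this exact, evolve $\cL(Y_k)\bS_q$ over one period by iterating the Heisenberg equation $K-k$ times in the frame rotating with $G$. The explicit terms, summed over $k$, are the right side of Eq.~(\ref{formal}). Each remainder is an integral of $K$-fold commutators, with coefficients of total weight at most $(CN\tau)^K$. It is evaluated in the true state at an intermediate time, up to a global spin rotation that leaves Eq.~(\ref{tails}) unchanged. By Eq.~(\ref{local}), the $K$ remainders add up to at most $K\cN(\epsilon K^5)^K\le K\cN\kappa^{-K/2}$.

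The terms with $\Theta_k$ vanish at $q=0$. Indeed, each $w_k$ is an invariant Lie polynomial, so $\cL(w_k)$ is the commutator with an operator that commutes with $\bS$. This remains true if each $H_X$ is multiplied by its own real parameter. The local terms of $\cL(\Theta_k)\bS$ therefore cancel separately for each multiset $\{X_1,\dots,X_k\}$. For $q\ne0$ we may thus replace $e^{iq\cdot r}$ by $e^{iq\cdot r}-e^{iq\cdot r_0}$, where $r_0$ is a fixed site in the union of that multiset. The difference is at most $k|q|$ in absolute value. Equations~(\ref{coeff}) and (\ref{local}) now bound the sum in Eq.~(\ref{formal}) by $\cN|q|\sum_{k<K}k(\epsilon k^5)^k\le C\cN|q|\epsilon$. Altogether,
\begin{equation}\label{step}
\big|\av{\widetilde\bS_q}_{(n+1)T}-R\av{\widetilde\bS_q}_{nT}\big|\le C\cN\big(K\kappa^{-K/2}+|q|\epsilon\big).
\end{equation}
Since $R$ is orthogonal, these errors at most add over the $t/T$ periods. We have $\epsilon/T\le C\nu^2E$ and $1/T\le\Omega=\kappa\nu^2E$. For large $\kappa$, Eq.~(\ref{K}) gives $K\kappa^{1-K/2}\le e^{-K}\le\gamma$. The accumulated error is thus at most $C\cN(\gamma+|q|)\nu^2Et$. Removing the dressing costs $C\cN\kappa^{-1/2}$. So does the last incomplete period, by Eq.~(\ref{local}) with $k=1$. This proves Eq.~(\ref{main}).

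Thus, up to a fixed error of relative size $\kappa^{-1/2}$, the uniform mode loses amplitude at a rate of at most $C\gamma\nu^2E$. A mode of wave vector $q$ has an additional rate of at most $C|q|\nu^2E$. Keeping the uniform mode undamped up to a long time $t$ requires only $\kappa=\exp[O((\ln\ln\nu^2Et)^2)]$.

No such bound holds for the resonant drive of constant phase. Take $J_j=\Delta=0$, $U_{aa}=U_{bb}$, and $n\ge2$ atoms per site, all initially in $|b\rangle$. Up to a constant, the interaction is $\chi(S_r^z)^2$ with $\chi=U_{aa}-U_{ab}$. As $\Omega\to\infty$ it averages to $-\chi(S_r^x)^2/2$. By the one-axis twisting formula \cite{ku}, the length of the Bloch vector tends to
\begin{equation}
\frac{\cN}{2}\,\big|\cos(\chi t/2)\big|^{\,n-1}.
\end{equation}
The oscillation collapses at $t=\pi/|\chi|$, however strong the field. The gap alone therefore does not protect oscillations of finite amplitude.

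The prediction concerns a directly measurable quantity. If all atoms start in $|b\rangle$, Eq.~(\ref{main}) gives the population imbalance $\av{S^z}_{nT}\simeq-(\cN/2)\cos(n\pi/2)$, whatever their motional state. The same phases work for spatially varying couplings and detunings bounded by $E$. They also work for the spin-$1/2$ XXZ model, since the proof uses only locality, the conservation laws, and the bound on the tensor rank. The result has limits, however. It assumes exact phases and a single band, and it makes no claim about density waves. For the uncapped gas we have not derived Eq.~(\ref{tails}) from the initial state. Finally, the phases are shown to exist but are not given explicitly, and the constants are far too large for present experiments. Short cycles could be sought by solving Eq.~(\ref{balance}) directly.

In conclusion, we have shown that a drive of constant amplitude and stepped phase suppresses the damping of collective spin oscillations in a two-component lattice Bose gas to all orders. The proof controls the exact many-body dynamics, uniformly in the lattice size, for every state whose occupations obey Eq.~(\ref{tails}). It rests on a concatenation that doubles the order of SU(2) symmetrization at polynomial cost, with pulses of finite duration. The lifetime exceeds every quasipolynomial in the Rabi frequency. Whether it can be made stretched exponential, as it is for Abelian symmetries, remains open.

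\end{document}
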